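\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\newcommand{\hLie}{\widehat{\Lie}}
\newcommand{\hAss}{\widehat{\Ass}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathsf Z}
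\newcommand{\bA}{\bar A}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Attractor tree formula in a basis of the free Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The attractor tree formula expresses Donaldson--Thomas invariants in terms of attractor invariants by an alternating sum in an associative algebra. We show that this sum is a Lie series for every central charge, and we expand it, together with Joyce's wall-crossing series, in a Hall basis. For a generic central charge we replace it by a sum of linearly independent Lie monomials, with positive brackets and explicit coefficients of the form $1/N$. This formula requires neither a perturbation nor a labelling of repeated charges. As a special case, the trees contributing to the flow tree formula are linearly independent, which gives the sharp bound $(n-1)!$ for their number.
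\end{abstract}

\maketitle

\section{Introduction}

Many counting problems that depend on a stability parameter are governed by a single element of a pro-unipotent group. Let $\Gamma=\bZ^r$, $S=\mathbb N^r\setminus\{0\}$, and let $\fg=\bigoplus_{\ga\in S}\fg_\ga$ be a graded Lie algebra over $\bQ$. Given $A\in\exp(\widehat\fg)$ and a central charge $\Z$, there is a unique factorization
\begin{equation}\label{eq:fact}
A=\prod_\ell^{\curvearrowright}\exp\Big(\sum_{\Z(\ga)\in\ell}\bA_\Z(\ga)\Big),\qquad \bA_\Z(\ga)\in\fg_\ga,
\end{equation}
over the rays of the upper half-plane in clockwise order. For a quiver with potential, the elements $\bA_\Z(\ga)$ are the rational Donaldson--Thomas (DT) invariants \cite{J,KS1}. Suppose also that $\Gamma$ carries an integer-valued skew-symmetric form such that
\begin{equation}\label{eq:comm}
\ang{\ga,\ga'}=0\implies[\fg_\ga,\fg_{\ga'}]=0.
\end{equation}
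The attractor invariant $\bA_*(\ga)$ is the invariant of degree $\ga$ for the stability parameter $\ang{-,\ga}$. Attractor invariants determine all the others, and the problem is to make this dependence explicit.

\medskip
Two solutions are known. The \emph{attractor tree formula}, conjectured in \cite{AMP,MP} and proved by Mozgovoy \cite{M}, applies when $\fg$ comes from an associative algebra. It has the form
\begin{equation}\label{eq:atf}
\bA_\Z=F_\Z*\bA_*,
\end{equation}
where $F_\Z$ is a series in non-commuting variables $x_\ga$ and $*$ denotes the substitution $x_\ga\mapsto\bA_*(\ga)$. The coefficient of each word in $F_\Z$ is an alternating sum over plane trees. The \emph{flow tree formula}, conjectured by Alexandrov and Pioline \cite{AP} and proved by Arg\"uz and Bousseau \cite{AB1}, uses only the Lie bracket and requires $\Z$ to be generic. For every decomposition $\ga=\al_1+\dots+\al_n$ one treats the $\al_i$ as independent, chooses a generic perturbation on a lattice of rank $n$, and sums over labelled binary trees. Without a perturbation one has the attractor flow trees of Kontsevich and Soibelman \cite{KS2}, which have vertices of arbitrary valency. Their contributions are identified with log Gromov--Witten invariants in \cite{AB2}, where they are again computed by perturbing. None of these formulas is stated as an expansion in a basis of the free Lie algebra.

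\medskip
It was expected in \cite[\S4.2]{M} that $F_\Z$, or another series with the same action, is a Lie series. Moreover, \cite[\S4.1]{M} asks for an explicit expansion of Joyce's wall-crossing series in a basis of the free Lie algebra. We will see that $F_\Z$ itself is a Lie series (Theorem \ref{th:lie}), and we will expand both series in a Hall basis, for arbitrary central charges (Corollary \ref{cor:hall}).

For $F_\Z$ this expansion still contains alternating sums. Our main result, Theorem \ref{th:main}, removes them. For every generic $\Z$ we construct a set $\cF_\Z$ of Lie monomials in the variables $x_\ga$ such that
\begin{equation}\label{eq:main-intro}
\bA_\Z=\Big(\sum_{T\in\cF_\Z}\frac{T}{N(T)}\Big)*\bA_*
\end{equation}
in every Lie algebra satisfying \eqref{eq:comm}, and
\begin{enumerate}
\item $N(T)$ is a positive integer, given by a product of symmetry factors and hook lengths;
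\item every bracket $[u,v]$ in $T$ satisfies $\ang{\deg u,\deg v}>0$;
\item the set $\cF_\Z$ is linearly independent in the free Lie algebra.
\end{enumerate}
So \eqref{eq:main-intro} is an expansion in a basis of Lie monomials with non-negative coefficients. It involves no perturbation, and equal charges are never distinguished. By (3), the number of terms with $n$ leaves taken from $k$ given charges is at most $k^n/n$. When the charges are linearly independent and not repeated, \eqref{eq:main-intro} reduces to the flow tree formula. In that case (3) shows that at most $(n-1)!$ of the $(2n-3)!!$ binary trees contribute, and this bound is attained.

Positivity fails for non-generic central charges. The basis depends on $\Z$, and independence need not survive the passage to the quotient by the relations \eqref{eq:comm}. These limitations are discussed in Remark \ref{rm:limits}.

\medskip
To obtain \eqref{eq:main-intro} we follow the unperturbed flow of \cite{KS2} and solve the rank two problem at each vertex by Sch\"utzenberger's factorization \cite{R}, written with rooted trees as in Murua's work \cite{Mu}. A different positive solution of the rank two problem, for the tropical vertex group, is given in \cite{BLM}.

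Independence is the harder part, since the Hall basis changes from one vertex of the flow to the next. We realize flow trees as points where the space of rooted metric trees meets a convex polyhedron, in a way that resembles the flag formula of Szenes and Vergne \cite{SV}. Linear forms on the free Lie algebra correspond to top-dimensional cycles on the space of trees \cite{RW}. We show that cycles extend from convex subsets and use this to separate the flow trees. The extension property is close to higher convexity \cite{He,NS,AdB} and to the Lefschetz-type statements in \cite{AdBj,Ha}. We do not use these results, and derive what we need from Kawamata--Viehweg vanishing.

\medskip
In \S\ref{sec:lie} we discuss Lie collections and their expansions in Hall bases. In \S\ref{sec:attr} we define flow trees and prove \eqref{eq:main-intro}. In \S\ref{sec:indep} we prove their linear independence. The extension property is proved in Appendix \ref{app}.

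\section{Lie collections}\label{sec:lie}

Condition \eqref{eq:comm} is not used in this section.

\subsection{Collections and invariants}
For $\ga\in S$, let $|\ga|$ be the sum of its coordinates. We use the componentwise order on $S$. An \emph{alphabet} is a set $X$ with a degree map $X\to S$ having finite fibers. Let $\Lie(X)\subset\Ass(X)$ be the free Lie algebra and the free unital associative algebra over $\bQ$. Hats denote completions with respect to the degree. We regard $S$ as an alphabet with letters $x_\ga$.

As in \cite{M}, a \emph{collection} is an element $F\in\hAss(S)$ without constant term, and a \emph{Lie collection} is an element of $\hLie(S)$. Let $H=(H(\ga))_{\ga\in S}$ be a family of homogeneous elements of a graded associative algebra, or of a graded Lie algebra if $F$ is a Lie collection. Then $F*H$ is the family of homogeneous components of the image of $F$ under $x_\ga\mapsto H(\ga)$. The plethysm $F\circ G$ is obtained by substituting the homogeneous components of $G$ into $F$.

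Fix $A\in\exp(\widehat\fg)$. A linear map $\te:\Gamma\to\bR$ splits $\fg$ into three subalgebras according to the sign of $\te$. Hence there is a unique factorization $A=A_\te^+A_\te^0A_\te^-$, and we put
\[
\log A_\te^0=\sum_{\te(\ga)=0}\bA_\te(\ga).
\]
To compute $\bA_\te(\ga)$ we may work modulo the ideal spanned by the degrees $\ga'\not\le\ga$. In particular, $\bA_\te(\ga)$ depends only on the signs of $\te(\ga')$ for $\ga'\le\ga$. Modulo this ideal, uniqueness of the factorization gives, for any linear map $\te'$ and small $\eps>0$,
\begin{equation}\label{eq:nested}
A^0_{\te+\eps\te'}=(A^0_\te)^0_{\te'}.
\end{equation}

A \emph{central charge} is a linear map $\Z=-\te_\Z+i\rho:\Gamma\to\bC$ with $\rho>0$ on $S$. Its \emph{slope function} is $\mu_\Z=\te_\Z/\rho$, and clockwise order means decreasing slope. We call $\Z$ \emph{generic} if any two elements of $S$ with equal slopes are proportional. The invariants in \eqref{eq:fact} and the attractor invariants are
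\[
\bA_\Z(\ga)=\bA_{\te_\Z-\mu_\Z(\ga)\rho}(\ga),\qquad
\bA_*(\ga)=\bA_{\om_\ga}(\ga),\qquad \om_\ga=\ang{-,\ga}.
\]

If $\fg$ is the positive part of a graded associative algebra, then $A=1+\sum_\ga A(\ga)$ and
\[
\bA_\Z=g_\Z*A,\qquad \bA_*=g_**A
\]
for universal collections $g_\Z$ and $g_*$, computed in \cite[\S\S2.5, 3.3]{M}. The coefficient of $x_{\al_1}\cdots x_{\al_n}$ in $g_*$ is zero if one of the numbers $\ang{\al_1+\dots+\al_k,\al_{k+1}+\dots+\al_n}$, $1\le k<n$, is negative. Otherwise it equals $(-1)^{n-1}/(n_0+1)$, where $n_0$ of these numbers vanish. The same rule with differences of slopes gives $g_\Z$. Both collections are invertible for the plethysm, and the collection in \eqref{eq:atf} is
\[
F_\Z=g_\Z\circ g_*^{-1}.
\]
The sum over plane trees in \cite{M} is the expansion of $g_*^{-1}$.

\begin{theorem}\label{th:lie}
For every central charge $\Z$, the collection $F_\Z$ is a Lie collection, and $\bA_\Z=F_\Z*\bA_*$ in every graded Lie algebra. Moreover, $1+g_*^{-1}\in\exp\hLie(S)$.
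\end{theorem}

\begin{proof}
By the Baker--Campbell--Hausdorff (BCH) formula and induction, $\bA_\te(\ga)$ is the degree $\ga$ component of $\log A$ plus a Lie polynomial in the components of smaller degrees. Therefore $A\mapsto\bA_*$ is a bijection from $\exp(\widehat\fg)$ to the set of homogeneous families in $\fg$. Let $B\in\exp\hLie(S)$ be the element with attractor invariants $x_\ga$. Computing in $\hAss(S)$, we get $B=1+g_*^{-1}$ and $\sum_\ga\bar B_\Z(\ga)=F_\Z$. Hence $F_\Z\in\hLie(S)$. For arbitrary $\fg$ and $A$, the homomorphism $x_\ga\mapsto\bA_*(\ga)$ sends $B$ to an element with the same attractor invariants as $A$, that is, to $A$. So it sends $\bar B_\Z$ to $\bA_\Z$.
\end{proof}

\begin{remark}
In \cite[\S3.3]{M} there is a family of formulas $F_{\Z,t}=(g_\Z\circ\sigma_t)\circ g_{*,t}^{-1}$, where $\sigma_t$ has the coefficient $t^{n-1}$ on words of length $n$. In degree $\ga$, the collections $g_*$ and $g_{*,t}$ agree with $g_{\Z'}$ and $g_{\Z'}\circ\sigma_t$, where $\te_{\Z'}=\om_\ga$. Plethysm preserves degrees, so $g_{*,t}=g_*\circ\sigma_t$. Thus $F_{\Z,t}=F_\Z$ for all $t$, contrary to a remark in the first version of \cite{M}, and Theorem \ref{th:lie} covers the whole family.
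\end{remark}

\subsection{Hall bases}
Let $X$ be an alphabet and $\mu$ a slope function. We use the same symbol for a plane binary tree with leaves labelled by $X$ and for the corresponding Lie monomial. Order such trees by putting $u<v$ if $\mu(u)<\mu(v)$, or if the slopes are equal and $u$ has more leaves than $v$. The remaining ties are broken in an arbitrary fixed way.

The set $\cH$ of \emph{Hall trees} is defined recursively. It contains $X$. It contains $h=[h',h'']$ if $h',h''\in\cH$, $h'<h''$, and either $h'\in X$ or $h'=[u,v]$ with $v\ge h''$. Our order guarantees that $h<h''$, so $\cH$ is a Hall set in the sense of \cite[\S4.1]{R}.

Every Hall tree can be written uniquely as
\[
h=[\dots[[x,h_1],h_2],\dots,h_k],\qquad x\in X,\quad h_1\ge\dots\ge h_k.
\]
Let $\tau_h$ be the non-plane rooted tree, with all vertices labelled by $X$, obtained by attaching $\tau_{h_1},\dots,\tau_{h_k}$ to a root with label $x$. Put $\sigma(h)=|\Aut\tau_h|$.

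Let $\phi$ be a rooted forest with vertices labelled by $X$. Every total order of its vertices in which parents precede their children gives a word. For $B\in\hAss(X)$, let $B(\phi)$ be the sum, over all such orders, of the coefficients of these words in $B$. Call a set of vertices \emph{closed} if it contains the children of its elements. Then
\begin{equation}\label{eq:product}
(BB')(\phi)=\sum_{J\subset\phi\text{ closed}}B(\phi\setminus J)\,B'(J).
\end{equation}

We use the following classical facts \cite[Theorems 4.9, 5.3, Corollary 5.6]{R}; see \cite{Mu} for their formulation with rooted trees. The set $\cH$ is a basis of $\Lie(X)$, and
\begin{align}
B&=\sum_{h\in\cH}\frac{B(\tau_h)}{\sigma(h)}\,h&&\text{for }B\in\hLie(X),\label{eq:dual}\\
B&=\prod_{h\in\cH}\exp\Big(\frac{B(\tau_h)}{\sigma(h)}\,h\Big)&&\text{for }B\in\exp\hLie(X),\label{eq:schutz}
\end{align}
where the product is taken in decreasing order. By the slope of a non-empty set of vertices we mean the slope of the sum of the degrees of their labels.

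\begin{lemma}\label{lm:stable}
Let $h=[h',h'']\in\cH$. Every non-empty closed set $J\ne\tau_h$ has slope at least $\mu(h'')$, and $\mu(h'')\ge\mu(h)$. The Hall trees with $\mu(h')\ne\mu(h'')$ are linearly independent modulo the span of the brackets of two homogeneous elements of equal slopes.
\end{lemma}

\begin{proof}
We have $h_i\ge h_k=h''>h$. By induction, every branch of $\tau_h$ other than $\tau_h$ itself is $\tau_u$ for a Hall tree $u\ge h''$. The set $J$ is a disjoint union of such branches, which proves the first statement. If $\mu(h')\ne\mu(h'')$, then no such $J$ has slope $\mu(h)$. By \eqref{eq:product}, the linear form $B\mapsto B(\tau_h)$ then vanishes on the brackets in question. The second statement follows from \eqref{eq:dual}.
\end{proof}

\subsection{Wall-crossing in a Hall basis}
Let $B\in\exp\hLie(X)$, and let $B=\prod_cB_c$ be its factorization in decreasing order of the slope $c$. Our order on $\cH$ refines the order of slopes. Hence $B_c$ is the part of the product \eqref{eq:schutz} with $\mu(h)=c$.

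\begin{theorem}\label{th:hall}
The coefficient of $h\in\cH$ in $\sum_c\log B_c$ is
\begin{equation}\label{eq:coef}
\frac1{\sigma(h)}\sum_{k\ge1}\frac{(-1)^{k-1}}k\sum_{f}\prod_{i=1}^kB(f^{-1}(i)),
\end{equation}
where $f:\tau_h\to\{1,\dots,k\}$ runs over the surjections that weakly increase from parents to children and have all fibers of slope $\mu(h)$. If $h=[h',h'']$ and $\mu(h')\ne\mu(h'')$, then only $k=1$ contributes.
\end{theorem}

\begin{proof}
Let $c=\mu(h)$. By \eqref{eq:dual} and \eqref{eq:product}, the coefficient is given by \eqref{eq:coef} with $B_c$ in place of $B$. So it is enough to show that $B_c(\phi)=B(\phi)$ for each fiber $\phi=f^{-1}(i)$.

If $J\subset\phi$ is non-empty and closed in $\phi$, then its union with the later fibers is closed in $\tau_h$. By Lemma \ref{lm:stable}, $J$ has slope $\ge c$. Write $B=B_{>c}B_cB_{<c}$ and apply \eqref{eq:product} to $\phi$. A non-trivial contribution of $B_{<c}$ requires a closed set of slope $<c$. A non-trivial contribution of $B_{>c}$ requires a set of slope $>c$ with closed complement, and this complement has slope $<c$. Both are impossible. The last statement follows from Lemma \ref{lm:stable}.
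\end{proof}

\begin{lemma}\label{lm:hook}
Let $\nu$ be a slope function, and let $B=\prod_c\exp\big(\sum_{\nu(x)=c}x\big)$ in decreasing order of $c$. Then $B(\phi)=0$ unless the $\nu$-slopes of the labels weakly decrease from parents to children. If they do, then
\[
B(\phi)=\prod_{v\in\phi}\frac1{m(v)},
\]
where $m(v)$ counts $v$ and those of its descendants whose labels have the same $\nu$-slope as the label of $v$.
\end{lemma}

\begin{proof}
A word occurs in $B$ only if the slopes of its letters weakly decrease. Its coefficient is then $\prod_c1/n_c!$, where $n_c$ letters have slope $c$. This gives the vanishing. In the remaining case the contributing orders are obtained by ordering separately each subforest of constant slope $c$. By the hook formula for forests, this can be done in $n_c!/\prod_v m(v)$ ways, where $v$ runs over that subforest.
\end{proof}

\begin{corollary}\label{cor:hall}
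Let $\Z_0,\Z$ be arbitrary central charges, and let $\cH$ be the Hall basis of $\Lie(S)$ for $\mu=\mu_\Z$.
\begin{enumerate}
\item The coefficients of $F_\Z$ are given by \eqref{eq:coef} with $B=1+g_*^{-1}$.
\item The coefficients of the wall-crossing collection $g_\Z\circ g_{\Z_0}^{-1}$ are given by \eqref{eq:coef} and Lemma \ref{lm:hook} with $\nu=\mu_{\Z_0}$. If $\mu(h')\ne\mu(h'')$, then the coefficient of $h=[h',h'']$ is either $0$ or $1/\big(\sigma(h)\prod_v m(v)\big)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) we have $\sum_c\log B_c=F_\Z$ by the proof of Theorem \ref{th:lie}. In (2) the series of Lemma \ref{lm:hook} has $\Z_0$-invariants $x_\ga$, so it equals $1+g_{\Z_0}^{-1}$.
\end{proof}

\section{Applications to attractor invariants}\label{sec:attr}

From now on we assume \eqref{eq:comm}.

\subsection{Attractor flow}
We first recall why the attractor point may be perturbed (cf.\ \cite[\S3.2]{M}).

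\begin{lemma}\label{lm:attr}
If $\te(\ga)=0$, then $\bA_{\om_\ga+\eps\te}(\ga)=\bA_*(\ga)$ for small $\eps>0$.
\end{lemma}

\begin{proof}
Let $B=A^0_{\om_\ga}$. By \eqref{eq:nested}, we have to compare the degree $\ga$ components of $\log B$ and $\log B^0_\te$. By the BCH formula, they differ by a sum of brackets $[u,v]$ with $\deg u+\deg v=\ga$ and $\ang{\deg u,\ga}=0$. These brackets vanish by \eqref{eq:comm}.
\end{proof}

Put $\Lambda_\te=\ker(\te:\Gamma\to\bR)$. We call $\te$ a \emph{joint} if $\Lambda_\te$ has rank two and the form does not vanish on it. We call $\te$ \emph{regular} if it is a joint or $\Lambda_\te$ has rank one.

\begin{lemma}\label{lm:regular}
If $\te$ is regular and $\ga\in\Lambda_\te\cap S$, then $\te+t\om_\ga$ is regular for all $t\in\bR$.
\end{lemma}

\begin{proof}
The lattice $\Lambda=\Lambda_{\te+t\om_\ga}$ contains $\ga$. The kernel of $\om_\ga:\Lambda\to\bZ$ is contained in $\Lambda_\te\cap\ker\om_\ga$, which has rank one. So $\Lambda$ has rank at most two, and in rank two $\om_\ga$ does not vanish on it.
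\end{proof}

Let $\eta$ be a joint and $\ga_0\in\Lambda_\eta\cap S$. On a lattice of rank two we have $|\ga_0|\ang{a,b}=|a|\ang{\ga_0,b}-|b|\ang{\ga_0,a}$. Therefore the slope function $\mu_\eta(a)=\ang{\ga_0,a}/|a|$ satisfies
\begin{equation}\label{eq:slope}
\mu_\eta(a)<\mu_\eta(b)\iff\ang{a,b}>0,\qquad a,b\in\Lambda_\eta\cap S,
\end{equation}
and equal slopes mean proportional vectors.

\subsection{Flow trees}
Let $\eta$ be a joint, and let $X$ be an alphabet with degrees in $\Lambda_\eta\cap S$. We write $\ang{u,v}$ for $\ang{\deg u,\deg v}$. A Hall tree $h\notin X$ for the slope function $\mu_\eta$ is called \emph{admissible} if
\begin{enumerate}
\item $\ang{u,v}>0$ for every bracket $[u,v]$ in $h$;
\item $\ang{x,x'}\ge0$ whenever a vertex of $\tau_h$ with label $x$ has a child with label $x'$.
\end{enumerate}
For such a tree we put
\[
n(h)=\sigma(h)\prod_{v\in\tau_h}m(v),
\]
where $m(v)$ counts $v$ and those of its descendants whose labels have degree proportional to the degree of the label of $v$.

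For regular $\te$ and $\ga\in\Lambda_\te\cap S$, we define the set $\cF_\te(\ga)$ of \emph{flow trees} by induction on $|\ga|$. It consists of
\begin{itemize}
\item the letter $x_\ga$, with $N(x_\ga)=1$;
\item for every $t>0$ such that $\eta=\te+t\om_\ga$ is a joint, the admissible Hall trees $h$ of degree $\ga$ on the alphabet $\cF_\eta=\bigsqcup_{\ga'\in\Lambda_\eta\cap S}\cF_\eta(\ga')$, with $N(h)=n(h)\prod_uN(u)$, the product being taken over the leaves $u$ of $h$.
\end{itemize}
Only letters of degree $\ga'<\ga$ occur in $h$. Moreover, $t$ has to be \emph{critical}, meaning that $\te(\ga')+t\ang{\ga',\ga}=0$ for some $\ga'<\ga$ with $\ang{\ga',\ga}\ne0$. So the sets $\cF_\te(\ga)$ are well defined and finite. By successive substitution, every flow tree gives a monomial in $\Lie(S)$, which we denote by the same symbol.

\begin{proposition}\label{pr:flow}
For regular $\te$, $\ga\in\Lambda_\te\cap S$ and small $\eps>0$, we have
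\[
\bA_{\te+\eps\om_\ga}(\ga)=\sum_{T\in\cF_\te(\ga)}\frac{T(\bA_*)}{N(T)},
\]
where $T(\bA_*)$ is the value of $T$ at $x_{\ga'}=\bA_*(\ga')$.
\end{proposition}

\begin{proof}
We use induction on $|\ga|$ and, for fixed $\ga$, on the number of critical values $t>0$. The function $t\mapsto\bA_{\te+t\om_\ga}(\ga)$ is constant on every interval without critical values. For large $t$ it equals $\bA_*(\ga)$ by Lemma \ref{lm:attr}. This settles the case where there are no critical values.

Otherwise let $t>0$ be the first one. Then $\eta=\te+t\om_\ga$ is a joint by Lemma \ref{lm:regular}, and the left side of our formula equals $\bA_{\eta-\eps\om_\ga}(\ga)$. The set $\cF_\te(\ga)$ consists of $\cF_\eta(\ga)$ and the admissible Hall trees of degree $\ga$ on $\cF_\eta$.

We work modulo the degrees that are not $\le\ga$. Factor $A^0_\eta$ in \emph{increasing} order of $\mu_\eta$. By \eqref{eq:slope} and \eqref{eq:nested}, the factor of slope $\mu_\eta(\ga')$ is $A^0_{\eta+\eps\om_{\ga'}}$. The induction hypothesis applies to the pair $(\eta,\ga')$ for all $\ga'\le\ga$ in $\Lambda_\eta\cap S$. It shows that $A^0_\eta$ is the image of the series $B$ of Lemma \ref{lm:hook}, for $X=\cF_\eta$ and $\nu=-\mu_\eta$, under the homomorphism $T\mapsto T(\bA_*)/N(T)$.

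Now factor $A^0_\eta$ in \emph{decreasing} order of $\mu_\eta$. The factor of slope $\mu_\eta(\ga)$ is $A^0_{\eta-\eps\om_\ga}$. It is the image of the part of \eqref{eq:schutz} having this slope. The degrees in this part are proportional, so the images of its exponents commute. Hence $\bA_{\eta-\eps\om_\ga}(\ga)$ is the image of
\[
\sum_{h\in\cH,\ \deg h=\ga}\frac{B(\tau_h)}{\sigma(h)}\,h.
\]
Letters have coefficient $1$. Every bracket $[u,v]$ in a Hall tree satisfies $\ang{u,v}\ge0$ by \eqref{eq:slope}. If equality holds for some bracket, then the tree maps to zero. By Lemma \ref{lm:hook}, each of the remaining trees has coefficient $1/n(h)$ if it is admissible, and zero otherwise.
\end{proof}

\subsection{Attractor tree formula in a basis}
Let $\Z$ be generic and $\ga\in S$. Replace $\Gamma$ by the coordinate sublattice on the support of $\ga$, which does not affect the invariants of degree $\le\ga$. Put $\te=\te_\Z-\mu_\Z(\ga)\rho$. If $\delta\in\Lambda_\te$, then for large $k$ the vector $\delta+k\ga$ lies in $S$ and has the same slope as $\ga$. So $\Lambda_\te$ has rank one. We define
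\[
\cF_\Z(\ga)=\cF_\te(\ga),\qquad \cF_\Z=\bigsqcup_{\ga\in S}\cF_\Z(\ga).
\]

\begin{theorem}[Attractor tree formula in a basis]\label{th:main}
Let $\Z$ be a generic central charge.
\begin{enumerate}
\item In every graded Lie algebra satisfying \eqref{eq:comm}, we have
\[
\bA_\Z=\Phi_\Z*\bA_*,\qquad \Phi_\Z=\sum_{T\in\cF_\Z}\frac T{N(T)}\in\hLie(S).
\]
\item Every bracket $[u,v]$ in a tree $T\in\cF_\Z$ satisfies $\ang{u,v}>0$.
\item The monomials $T\in\cF_\Z$ are distinct and linearly independent. Hence they are part of a basis of $\Lie(S)$ consisting of Lie monomials.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Lambda_\te$ has rank one, $t=0$ is not critical. So $\bA_\Z(\ga)=\bA_{\te+\eps\om_\ga}(\ga)$, and (1) follows from Proposition \ref{pr:flow}. Statement (2) holds by construction. Statement (3) follows from Theorem \ref{th:indep} below.
\end{proof}

Applying (1) and Theorem \ref{th:lie} to the quotient of $\Lie(S)$ by the relations \eqref{eq:comm}, we see that $\Phi_\Z$ and $F_\Z$ agree in this quotient. If $\Z$ is only assumed to lie on no wall for $\ga$, then one can move it inside its chamber to a generic central charge without changing $\bA_\Z(\ga)$.

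\begin{example}\label{ex:rank2}
Let $\Gamma$ have the standard basis $a,b$ with $\ang{a,b}>0$, and let $\mu_\Z(a)<\mu_\Z(b)$. The only joint is the origin, so the flow trees other than letters are the admissible Hall trees on $S$. Writing $x=x_a$ and $y=x_b$, the terms of $\Phi_\Z$ with leaves $x,x,y,y,y$ are
\[
\frac1{12}\,[x,[[[x,y],y],y]]+\frac14\,[[x,y],[[x,y],y]].
\]
Here $\sigma(h)$ equals $6$ and $2$ respectively, and $m(v)=2$ at both roots.
\end{example}

\begin{example}
In the quantum torus with the product $x^\ga x^{\ga'}=(-y)^{\ang{\ga,\ga'}}x^{\ga+\ga'}$, write $\bA(\ga)=\bar\Omega(\ga)x^\ga/(y^{-1}-y)$. For generic $\Z$, the rational refined DT invariants of any quiver with potential are then
\[
\bar\Omega_\Z(\ga)=\sum_{T\in\cF_\Z(\ga)}\frac1{N(T)}\prod_{[u,v]\text{ in }T}\kappa(\ang{u,v})\prod_{\text{leaves }x_\al}\bar\Omega_*(\al),\qquad
\kappa(m)=\frac{(-y)^m-(-y)^{-m}}{y^{-1}-y}.
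\]
Each factor $\kappa(\ang{u,v})$ is a Laurent polynomial in $-y$ with non-negative coefficients.
\end{example}

\begin{corollary}\label{cor:bound}
The number of trees in $\cF_\Z$ whose leaves are $k$ given letters, with multiplicities $n_1,\dots,n_k$ of sum $n$, is at most $(n-1)!/(n_1!\cdots n_k!)$.
\end{corollary}

\begin{proof}
The corresponding component of $\Lie(S)$ has a basis indexed by the aperiodic necklaces with these letters, and each of them accounts for $n$ distinct words.
\end{proof}

\begin{example}
Let $\Gamma=\bZ^n$, and consider flow trees with leaves $e_1,\dots,e_n$. A lattice of rank two cannot contain three non-zero vectors with disjoint supports. So all Hall trees involved have two leaves, and $N(T)=1$. We recover the trees of the flow tree formula in the form conjectured in \cite[\S4.2]{M} and proved in \cite[Theorem 1.2]{AB1}. These trees are therefore linearly independent, and there are at most $(n-1)!$ of them.

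This bound is attained. Let the integers $\ang{e_i,e_j}>0$, $i<j$, decrease rapidly in the lexicographic order, and let $\te(e_j)>0$ for $j\ge2$. Consider the $(n-1)!$ binary trees in which, below each vertex $v$, the smallest leaf $a_v$ lies on the left and the second smallest leaf $b_v$ lies on the right. All their brackets are positive. After rescaling the parameters $t_v$, the equations \eqref{eq:P} below become arbitrarily close to $\te=\sum_vt_v(e_{b_v}^*-e_{a_v}^*)$. The edges $a_v\to b_v$ form a tree rooted at $1$. The unique solution $t_v$ is the sum of the $\te(e_j)$ over the branch of $b_v$, which is positive. So all these trees are flow trees.
\end{example}

\begin{remark}\label{rm:limits}
\leavevmode
\begin{enumerate}
\item Genericity is needed for positivity. In Example \ref{ex:rank2} let $\ang{a,b}=1$, and take the Lie algebra with basis $x^\ga$ and bracket $[x^\ga,x^{\ga'}]=\ang{\ga,\ga'}x^{\ga+\ga'}$. The only non-zero attractor invariants of $A=\exp(x^a)\exp(x^b)$ are $x^a$ and $x^b$. If all slopes are equal, then the BCH formula gives $\bA_\Z(a+4b)=-\frac1{720}x^{a+4b}$. A non-negative combination of monomials with positive brackets cannot take this value.
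\item Independence holds in the free Lie algebra, which is the setting of the question in \cite{M}. It can fail modulo \eqref{eq:comm}. In Example \ref{ex:rank2}, the flow trees $[x_a,[x_{2a},x_b]]$ and $[x_{2a},[x_a,x_b]]$ become equal in the quotient.
\item Our basis depends on $\Z$. We do not know whether one basis of Lie monomials can give non-negative expansions for all generic $\Z$ at once.
\end{enumerate}
\end{remark}

\section{Linear independence}\label{sec:indep}

\begin{theorem}\label{th:indep}
Let $\te$ be regular and $\ga\in\Lambda_\te\cap S$. Then the family of monomials indexed by $\cF_\te(\ga)$ is linearly independent in $\Lie(S)$.
\end{theorem}

We first separate labelled trees by geometric means, and then forget the labels.

\subsection{Space of trees}
Let $I$ be a set with $n\ge2$ elements. A \emph{tree on $I$} is a rooted tree $R$ with the set of leaves $I$ in which every internal vertex has at least two children. Let $I_v$ be the set of leaves below a vertex $v$, and let $\ch(v)$ be the set of its children. Assign real numbers $q_v$ to the internal vertices, weakly increasing from parents to children. Put $q_{ij}=q_v$, where $v$ is the nearest common ancestor of $i$ and $j$. The resulting points form a closed cone $C_R\subset\bR^{\binom I2}$, whose faces correspond to contractions of internal edges.

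Let $\cT=\bigcup_RC_R$. Every point $q\in\cT$ lies in the relative interior of a unique cone $C_{R_q}$. The maximal cones have dimension $n-1$ and correspond to binary trees. The cones of codimension one, called \emph{ridges}, correspond to trees that are binary except for one vertex with three children.

Let $L(I)$ be the multilinear part of the free Lie algebra on $I$. It is spanned by the plane binary trees on $I$. The defining relations are antisymmetry and, for each ridge, the Jacobi relation between the three adjacent trees.

\begin{proposition}\label{pr:extend}
Let $W\subset\bR^{\binom I2}$ be compact and convex. Let $\chi$ be a $\bQ$-valued function on the plane binary trees $T$ with $C_T\cap W\ne\varnothing$. Assume that $\chi$ is antisymmetric and satisfies the Jacobi relation for every ridge meeting $W$. Then $\chi$ is the restriction of a linear form on $L(I)$.
\end{proposition}

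The proof is given in Appendix \ref{app}.

\subsection{Flow points}
Fix $\al\in S^I$ with $\sum_i\al_i=\ga$. The \emph{degree} of a vertex $v$ is $\ga_v=\sum_{i\in I_v}\al_i$. Consider the convex polyhedron $P$ of points $q\ge0$ such that
\begin{equation}\label{eq:P}
\te(\al_i)+\sum_{j\ne i}\ang{\al_i,\al_j}\,q_{ij}=0,\qquad i\in I.
\end{equation}
For $q\in C_R$ and an internal vertex $v$, let $s_v$ be the difference between $q_v$ and the value at the parent of $v$. At the root we put $s_v=q_v$. Define
\[
\te_v=\te+\sum_u s_u\,\om_{\ga_u},
\]
where $u$ runs over $v$ and its ancestors.

\begin{lemma}\label{lm:P}
A point $q\in C_R$ with $q\ge0$ lies in $P$ if and only if $\te_v(\ga_u)=0$ for every internal vertex $v$ and every $u\in\ch(v)$. In this case all $\te_v$ are regular.
\end{lemma}

\begin{proof}
Let $u\in\ch(v)$ and $i\in I_u$. The coefficient of $\om_{\al_j}$ in $\te_v-\te$ is $q_v$ for $j\in I_u$ and $q_{ij}$ for $j\notin I_u$. By skew-symmetry, $\te_v(\ga_u)$ is therefore the sum of the left sides of \eqref{eq:P} over $i\in I_u$. This proves one implication, and the leaves $u$ give the converse. Regularity follows from Lemma \ref{lm:regular}, starting from the root.
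\end{proof}

Call an internal vertex \emph{parallel} if the degrees of all its children are proportional. A \emph{flow point} is a point $p\in P\cap\cT$ with positive coordinates such that $R_p$ has no parallel vertices.

Let $p$ be a flow point. A plane binary tree $T$ with $p\in C_T$ is obtained from $R_p$ by replacing each internal vertex $v$ with a plane binary tree $T_v$ on $\ch(v)$. Let $Q_v$ be the quotient of $L(\ch(v))$ by the span of the trees with a parallel root. We put
\[
Q_p=\bigotimes_vQ_v,\qquad [T]_p=\bigotimes_vT_v\in Q_p.
\]

Flow points need not be isolated in $P\cap\cT$, because parallel vertices can slide along the flow. We control this by means of the linear function
\[
\lambda(q)=\sum_{\{i,j\}\subset I}|\al_i||\al_j|\,q_{ij}.
\]

\begin{lemma}\label{lm:min}
Let $p\in C_T$ be a flow point with $[T]_p\ne0$. Then $\lambda(q)>\lambda(p)$ for every $q\in C_T\cap P$ different from $p$.
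\end{lemma}

\begin{proof}
All vertices in this proof are vertices of $T$. The roots of the trees $T_v$ are not parallel, so $s_u(p)=0$ for every parallel vertex $u$.

Let $w$ be a non-parallel internal vertex and let $w^+$ be its nearest non-parallel ancestor. If there is none, we read $\te_{w^+}$ as $\te$. Let $K(w)$ be the set of ancestors of $w$ strictly below $w^+$, or of all its ancestors if $w^+$ does not exist. Their degrees are proportional to $\ga_w$. Hence, for $q\in C_T\cap P$,
\[
\te_w=\te_{w^+}+D_w\,\om_{\ga_w},\qquad
D_w=s_w+\sum_{u\in K(w)}\frac{|\ga_u|}{|\ga_w|}\,s_u.
\]
By Lemma \ref{lm:P}, $\te_w$ is a joint and $\te_w(\ga_{w'})=0$ for a child $w'$ of $w$. As $w$ is not parallel, $\ang{\ga_{w'},\ga_w}\ne0$. So $\te_{w^+}$ determines $D_w$. By induction from the root, $\te_w$ and $D_w$ do not depend on $q$. In particular, $q$ is determined by the numbers $s_u(q)\ge0$ for parallel $u$, and they all vanish only for $q=p$.

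For any vertex $u$, put $b_u=\sum_{i\in I_u}|\al_i|^2$ and $e_u=(|\ga_u|^2-b_u)/2$. Then $e_u=0$ for leaves and $\lambda=\sum_ue_us_u$. Eliminating the variables $s_w$, we obtain
\[
\lambda(q)-\lambda(p)=\sum_{u\text{ parallel}}s_u(q)\,|\ga_u|\Big(\frac{e_u}{|\ga_u|}-\sum_w\frac{e_w}{|\ga_w|}\Big).
\]
Here $w$ runs over the topmost descendants of $u$ that are leaves or are non-parallel. The sets $I_w$ partition $I_u$ into at least two parts. So the expression in parentheses equals
\[
\frac12\sum_wb_w\Big(\frac1{|\ga_w|}-\frac1{|\ga_u|}\Big)>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:separate}
Let $p_1,\dots,p_k$ be distinct flow points, with $k\ge1$. For each $a$, let $y_a$ be a linear combination of plane binary trees $T$ with $p_a\in C_T$, such that $[y_a]_{p_a}\ne0$. Then $\sum_ay_a\ne0$ in $L(I)$.
\end{proposition}

\begin{proof}
We may assume that $\lambda$ takes its largest value among the $p_a$ at $p=p_1$. The set $W=P\cap\{\lambda\le\lambda(p)\}$ is compact and convex, and it contains all the $p_a$. Choose a linear form $\xi$ on $Q_p$ with $\xi([y_1]_p)\ne0$. Put $\chi(T)=\xi([T]_p)$ if $p\in C_T$, and $\chi(T)=0$ otherwise. By Lemma \ref{lm:min},
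\begin{equation}\label{eq:vanish}
\chi(T)=0\quad\text{if $C_T$ contains a point of $W$ other than $p$.}
\end{equation}
The function $\chi$ is antisymmetric. Consider a ridge meeting $W$. If it contains $p$, then its Jacobi relation takes place in one of the spaces $L(\ch(v))$, so $\chi$ satisfies it. If it does not contain $p$, then $\chi$ vanishes on the three adjacent trees by \eqref{eq:vanish}.

By Proposition \ref{pr:extend}, some linear form on $L(I)$ agrees with $\chi$ on all trees whose cones meet $W$. It is non-zero on $y_1$, and it vanishes on the other $y_a$ by \eqref{eq:vanish}.
\end{proof}

\subsection{Forgetting the labels}
A flow tree is built from nested Hall trees. Contract each of them to a single vertex and forget the plane structure. The result is a rooted tree with leaves labelled by $S$. We call its isomorphism class the \emph{shape} of the flow tree. A shape has no parallel vertices. Therefore, together with $\te$, it determines the joint and the parameter $t$ at each vertex.

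We attach to every shape $\Sigma$ a vector space $V_\Sigma$, placed in the degree given by the sum of its leaves. For a single leaf, $V_\Sigma=\bQ$. Otherwise let $\Sigma_1,\dots,\Sigma_m$ be the distinct shapes attached to the root, with multiplicities $k_1,\dots,k_m$. Take the component of multidegree $(k_1,\dots,k_m)$ in the free Lie algebra on $\bigoplus_aV_{\Sigma_a}$. Then $V_\Sigma$ is its quotient by the span of the brackets of two homogeneous elements with proportional degrees in $S$. Every flow tree of shape $\Sigma$ has a class in $V_\Sigma$.

\begin{lemma}\label{lm:shape}
The classes of the flow trees of shape $\Sigma$ in $\cF_\te(\ga)$ are linearly independent in $V_\Sigma$.
\end{lemma}

\begin{proof}
This is clear for a leaf. Otherwise these trees are admissible Hall trees at one joint $\eta$, and their letters are elements of $\cF_\eta$ of shapes $\Sigma_a$. By induction, the letters are part of a homogeneous basis of $\bigoplus_aV_{\Sigma_a}$. So the free Lie algebra on these letters is a graded retract of the free Lie algebra on $\bigoplus_aV_{\Sigma_a}$. Now apply Lemma \ref{lm:stable} and \eqref{eq:slope}.
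\end{proof}

\begin{proof}[Proof of Theorem \ref{th:indep}]
Suppose that $\sum_Tc_TT=0$, where the sum is non-empty and all $c_T\ne0$. We may assume that all these trees have the same multiset of leaves $(\al_i)_{i\in I}$, and that $|I|\ge2$. Substitute $x_\beta\mapsto\sum_{\al_i=\beta}x_i$ and take the multilinear part. We get
\[
\sum_Tc_T\sum_{T'}T'=0\quad\text{in }L(I),
\]
where $T'$ runs over the bijective labellings of the leaves of $T$ by $I$ that are compatible with $\al$.

Each $T'$ determines a point $p(T')\in C_{T'}$ as follows. To a vertex $v$ of its labelled shape we assign the sum of the parameters $t$ at $v$ and at its ancestors. By Lemma \ref{lm:P}, this is a flow point, and $R_{p(T')}$ is the labelled shape of $T'$. Collecting the terms with the same point, we obtain a relation $\sum_py_p=0$.

Let $p$ be one of the points that occur, and let $\Sigma$ be the shape underlying $R_p$. Successive substitution, starting from the leaves, defines a linear map $Q_p\to V_\Sigma$. It sends $[T']_p$ to the class of $T$ whenever $p(T')=p$. Hence it sends $[y_p]_p$ to the class of $\sum_Tc_Td_TT$. Here $T$ runs over the trees of shape $\Sigma$ in our relation, and $d_T>0$ is the number of labellings of $T$ with $p(T')=p$. This class is non-zero by Lemma \ref{lm:shape}. Thus $[y_p]_p\ne0$ for every $p$ that occurs, which contradicts Proposition \ref{pr:separate}.
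\end{proof}

\appendix
\section{Extension of cycles}\label{app}

In this appendix we prove Proposition \ref{pr:extend}. Put $d=n-1$.

\subsection{Linear forms as cycles}
The following identification goes back to \cite{RW}. Fix an order on $I$. Let $T$ be a plane binary tree with leaves $i_1,\dots,i_n$ from left to right. The functions $q_{i_1i_2},\dots,q_{i_{n-1}i_n}$ are coordinates on $C_T$. Orient $C_T$ by these coordinates, multiplied by the sign of the permutation $(i_1,\dots,i_n)$.

Exchanging two children having $a$ and $b$ leaves multiplies the orientation by
\[
(-1)^{ab}\,(-1)^{(a-1)(b-1)+(a-1)+(b-1)}=-1.
\]
Two trees that differ by replacing $[[u,v],w]$ with $[u,[v,w]]$ have the same coordinates and lie on opposite sides of their common ridge. So they induce opposite orientations on it. It follows that the three terms of a Jacobi relation induce the same orientation on their ridge.

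Consequently, for an open convex set $U$, the locally finite $d$-cycles on $\cT\cap U$ are exactly the antisymmetric functions on the trees whose cones meet $U$ that satisfy the Jacobi relation at every ridge meeting $U$. In particular, the locally finite $d$-cycles on $\cT$ are the linear forms on $L(I)$.

Choose an open rational polytope $U\supset W$ that meets the same cones $C_R$ as $W$. Then $\chi$ is a cycle on $\cT\cap U$, and we have to extend it to $\cT$.

\subsection{Reduction to a vanishing statement}
Write $U=\{q:\psi_k(q,1)<0\text{ for all }k\}$, where the $\psi_k(q,s)$ are finitely many integral linear forms. Put
\[
\psi(q,s)=\max\big(-s,\ \max_k\psi_k(q,s)\big).
\]
This function is convex, and $\{\psi<0\}$ is the open cone over $U\times\{1\}$.

Choose a smooth projective complete fan in $\bR^{\binom I2}\times\bR$ such that the sets $C_R\times\bR$ and $\{s=0\}$ are unions of cones, and such that on every cone $\psi$ is linear and does not change sign. Such a fan is obtained by refining a rational hyperplane arrangement. The cones contained in $\cT\times\bR$ form a simplicial complex $\Delta$ of dimension $d$. Let $\Delta'$ be the full subcomplex on the rays where $\psi\ge0$.

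Radial projection identifies $\Delta\setminus\Delta'$ with $\cT\cap U$, and it identifies the part of $\Delta$ where $s>0$ with $\cT$. So $\chi$ is an element of $H_d(\Delta,\Delta';\bQ)$. By the next lemma it is the image of a $d$-cycle on $\Delta$. The restriction of this cycle to $\{s>0\}$ is the required extension.

\begin{lemma}
We have $\widetilde H_{d-1}(\Delta';\bQ)=0$.
\end{lemma}

\begin{proof}
Let $Y^\circ\subset(\bC^*)^{\binom I2}\times\bC^*$ be the set of points $((z_i-z_j)_{i<j},w)$ with distinct $z_i\in\bC$ and $w\ne0$. It is the intersection of the torus with a linear subspace of dimension $d+1$. Its tropicalization is $\cT\times\bR$ \cite{AK}. Let $Y$ be its closure in the toric variety of our fan.

We use the standard properties of such closures; see \cite{T}, \cite[Theorem 1.5]{LQ} and \cite[\S\S4.1, 6.4]{MS}. The variety $Y$ is smooth and projective. It meets exactly the orbits corresponding to the cones in $\cT\times\bR$, and it meets them transversally. The product of each of these intersections with a torus is an initial degeneration of $Y^\circ$, which is again open in a linear space. Thus the boundary $\sum_eD_e$, indexed by the vertices $e$ of $\Delta$, is a simple normal crossing divisor with dual complex $\Delta$. The variety $Y$ and all its closed strata are connected and unirational, so their structure sheaves have no higher cohomology.

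Identify the vertices $e$ with the primitive generators of the rays. Since $\psi$ is convex, the divisor $\sum_e\psi(e)D_e$ is the restriction of a nef toric divisor. Let $\sum_ea_eD_e$ be the restriction of an ample toric divisor with all $a_e>0$. For small rational $\eps>0$, the $\bQ$-divisor
\[
M=\sum_e\big(\eps\psi(e)+\eps^2a_e\big)D_e
\]
is ample and has coefficients in $(-1,1)$. The coefficient of $D_e$ is positive exactly when $\psi(e)\ge0$. So $D'=\lceil M\rceil$ is the reduced divisor with dual complex $\Delta'$.

The Kawamata--Viehweg theorem \cite[\S9.1.C]{L} states that $H^i(Y,\cO_Y(-\lceil M\rceil))=0$ for $i<\dim Y$, whenever $M$ is an ample $\bQ$-divisor with simple normal crossing support on a smooth complex projective variety $Y$. Here $\dim Y=d+1$, so the map
\[
H^{d-1}(Y,\cO_Y)\to H^{d-1}(D',\cO_{D'})
\]
is surjective. The resolution of $\cO_{D'}$ by the structure sheaves of the closed strata shows that $H^{d-1}(D',\cO_{D'})=H^{d-1}(\Delta';\bC)$. The source is zero for $d>1$ and consists of the constants for $d=1$. Hence $\widetilde H^{d-1}(\Delta';\bC)=0$, and the lemma follows.
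\end{proof}

\end{document}
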